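\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Global-in-time $v$-representability]{Global-in-time $v$-representability for one-dimensional and planar quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\hil}{{\mathfrak h}}
\newcommand{\dom}{{\mathcal D}}
\newcommand{\Dd}{{\mathsf D}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
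We consider the inverse problem of time-dependent density functional theory: find an external potential under which a given $N$-body state evolves with a given density. Its solvability is known for short times. We solve it for all times when the density is prescribed as a function of one periodic coordinate, which covers particles on a circle and planar systems in dimensions two and three. A potential exists for every positive, sufficiently regular density and every compatible initial state of finite energy, Coulomb interactions included. For regular data it is smooth in space and unique, for every square-integrable interaction on the circle and every $H^2$ interaction in higher dimension. In particular, the exact Kohn--Sham potential of a planar Coulomb system stays smooth as long as the density stays positive. We treat the wave function as a continuum of phases driven by a common pressure. The main step is an almost conserved fourth-order energy, built from averages over the phases.
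\end{abstract}

\keywords{time-dependent density functional theory, $v$-representability, Kohn--Sham potential, marginal constraint, modified energy}
\subjclass[2020]{35Q41, 35R30, 81V70}

\maketitle

\section{Introduction}

\subsection{Problem setup}
Let $d\in\{1,2,3\}$, $X=\R/\Z$ and $\T^d=X\times\T^{d-1}$. We consider $N$ particles with positions $r_j=(x_j,z_j)\in\T^d$ and finitely many spin states, and denote by $\hil$ the space of square-integrable wave functions that are symmetric (bosons) or antisymmetric (fermions) under particle exchange. For a pair potential $w$ on $\T^d$ and a function $f$ on $X$, set
\[
w_{ij}=w(r_i-r_j),\qquad W=\sum_{i<j}w_{ij},\qquad H_0=-\tfrac12\Delta+W,\qquad f^\oplus=\sum_{j=1}^N f(x_j).
\]
We call $x=x_1$ the \emph{horizontal} variable. All other coordinates and the spins form the \emph{vertical} variable $y\in Y$, and $\nu$ is the product of Lebesgue and counting measure on $Y$.

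Given a state $\Psi^0\in\hil$ and probability densities $\mu(t,\cdot)$ on $X$, we look for a real potential $V(t,x)$ such that
\begin{align}
\label{eq:PDE1}
i\partial_t\Psi&=H_0\Psi+V(t)^\oplus\Psi,\qquad \Psi(0)=\Psi^0,\\
\label{eq:PDE2}
\mu(t,x)&=\int_Y|\Psi(t,x,y)|^2\dd\nu(y).
\end{align}
If there is one, $\mu$ is called \emph{$v$-representable}. For $d=1$ the function $N\mu$ is the one-particle density, and for $d\ge2$ it is the average of that density over $z$. Call $\Psi^0$ \emph{planar} if simultaneous translations of all the $z_j$ only change its phase. Equation \eqref{eq:PDE1} preserves this property, and for planar states $N\mu$ is again the full density. This is the geometry of jellium slabs and quantum wells.

\subsection{First motivation: time-dependent density functional theory}
This theory replaces interacting electrons by non-interacting ones with the same density. It presupposes that the density determines the potential, as argued by Runge and Gross \cite{RG84}, and that the required potential exists, as argued by van Leeuwen \cite{vL99}. Both arguments rest on Taylor series in time, which are not available for singular interactions \cite{FLLS16}. Attempts to avoid them are surveyed in \cite{RPL15}.

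The closest results to ours are due to Lauritsen, Lewin and Oldenburg. In \cite{LLO26a,LLO26b} they prove existence and uniqueness of the potential on the torus for a short time, with Coulomb interactions, for positive densities that are $C^2$ in time and analytic in space. In \cite{LLO26c} they develop the corresponding Sobolev theory. Their densities may depend on all coordinates.

A short-time theorem leaves open whether the potential can break down while the density remains smooth and positive. This matters because the exchange-correlation functional is meant to be defined on a fixed time interval, for a set of densities that does not depend on the interaction. On lattices there are obstructions \cite{LU08}, and continuation past singular times is studied for the Hubbard dimer in \cite{CD26}. In the continuum, apart from the explicit formulas for a single orbital \cite{RPL15}, we know of no result that gives the potential on an arbitrary time interval for a prescribed initial state, even for $d=1$ and $w=0$. The static problem on the circle was solved in \cite{SPRLG24}, with potentials in $H^{-1}$.

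\subsection{Second motivation: a continuum of phases}
Canc\`es, Matthes, Medina and Schmitzer \cite{CMMS24} study drift-diffusion equations in $x$, indexed by a label $y$ and coupled by a pressure that enforces the $x$-marginal. They have no regularity in $y$, and they need none: the pressure is determined by vertical averages, it is only ever tested against vertical averages, and these inherit the horizontal regularity of the phases.

We apply their idea to \eqref{eq:PDE1}--\eqref{eq:PDE2}, with the functions $\Psi(t,\cdot,y)$ as phases and $V$ as pressure. Indeed,
\begin{equation}
\label{eq:fibered}
i\partial_t\Psi=-\tfrac12\partial_x^2\Psi+\big(V(t,x)+B\big)\Psi+L(t)\Psi,\qquad B=\sum_{j\ge2}w_{1j},
\end{equation}
where $L(t)$ is symmetric on $L^2(Y,\nu)$ and independent of $x$. The operator $L(t)$ contains the unknown terms $V(t,x_j)$, $j\ge2$, but it drops out of the evolution of every vertical average $\int_Y\overline{\partial_x^l\Psi}\,\partial_x^m\Psi\dd\nu$. Up to the coupling $B$, these averages evolve as if the phases were independent. To leading order the pressure is itself such an average, $V\approx-K/\mu$ with $K=\int_Y|\partial_x\Psi|^2\dd\nu$. As a result, the critical terms cancel in the time derivative of
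\begin{equation}
\label{eq:model-energy}
\|\partial_x^2\Psi\|_{L^2}^2-2\int_X\frac{K^2}{\mu}\dd x .
\end{equation}

For finitely many phases, constant $\mu$ and $B=L=0$, the constrained equation \eqref{eq:fibered} is the incompressible Schr\"odinger flow of \cite{CKPSW16}. The functional \eqref{eq:model-energy} is modeled on the conserved quantity that gives global regularity for one-dimensional Schr\"odinger maps \cite{ZGT91,PWW02}. For rough interactions on the circle we add a two-body correction. It exploits that a collision of two particles on a line only exchanges their momenta, the fact behind the higher conservation laws of the Lieb--Liniger gas \cite{Dav90}.

\subsection{Outline}\hfill

\textit{Local solutions.}
Section \ref{sec:prelim} collects the calculus of vertical averages. In Section \ref{sec:galerkin} we construct smooth solutions for a short time. We claim no novelty for short-time existence, nor for the uniqueness argument in Section \ref{sec:regularity}; compare \cite{LLO26c}. We include both in the form that we need.

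\textit{Global estimates.}
Section \ref{sec:global} is the core of the paper. It bounds the $H^1$ and $H^2$ norms of $\Psi$ on every time interval, without any smallness assumption, and deduces that smooth solutions are global.

\textit{Existence of weak solutions.}
Theorem \ref{thm:weak} in Section \ref{sec:weak} shows that, under the hypotheses below, $\mu$ is $v$-representable on its whole interval of definition, from every compatible state of finite energy.

\textit{Regularity and uniqueness.}
Theorem \ref{thm:regular} in Section \ref{sec:regularity} shows that for regular data the potential is smooth in space for all times and unique, provided that $d=1$ or $w\in H^2$.

\textit{The Kohn--Sham potential.}
Section \ref{sec:KS} deduces global existence of the exact Kohn--Sham potential for one-dimensional and planar systems, including Coulomb systems in $d=3$. It also lists what remains open. In particular, we do not treat densities that are prescribed as functions of two or three coordinates.

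\subsection{General hypotheses}
\label{sec:hyp}
\begin{itemize}
\item Time ranges over $I=[0,T_0)$ with $0<T_0\le\infty$. The subscript ``loc'' refers to the intervals $[0,T]$, $T<T_0$. A prime denotes $\partial_x$.
\item The pair potential is real and even, and
\begin{equation}
\label{eq:W}
\|wf\|_{L^2(\T^d)}\le C_w\|f\|_{H^1(\T^d)}\qquad\text{for all }f\in H^1(\T^d).
\end{equation}
For $d=1$ this means $w\in L^2$. For $d=3$ it holds for the periodic Coulomb potential, by Hardy's inequality. Mollifications of $w$ satisfy \eqref{eq:W} with the same constant.
\item The density $\mu$ is positive and locally Lipschitz on $I\times X$, with $\int_X\mu\dd x=1$. The function $j$ defined by $j'=-\partial_t\mu$ and $\int_Xj\dd x=0$ belongs to $W^{1,\infty}_\loc(I;L^2(X))$. We write
\[
[\mu]_T=\|\mu\|_{W^{1,\infty}([0,T]\times X)}+\|1/\mu\|_{L^\infty([0,T]\times X)}+\|\partial_tj\|_{L^\infty(0,T;L^2)},
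\]
and we call $\mu$ \emph{regular} if in addition $\mu\in C^2(I;C^\infty(X))$.
\item The initial state lies in $H^1\cap\hil$ and is \emph{compatible} with $\mu$:
\begin{equation}
\label{eq:compatible}
\int_Y|\Psi^0|^2\dd\nu=\mu(0),\qquad \Im\int_Y\overline{\Psi^0}\,\partial_x\Psi^0\dd\nu=j(0)+\text{const}.
\end{equation}
These conditions are forced by \eqref{eq:PDE2} and the continuity equation.
\item Adding a function of time to $V$ only changes the phase of $\Psi$. We normalize the potential in \eqref{eq:PDE1}--\eqref{eq:PDE2} by $\int_XV\dd x=0$.
\item All constants, including those implied by $\lesssim$ and $O(\cdot)$, may depend on $N$, $d$ and $C_w$.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(X\times Y)$, antilinear in the first argument, and $H^k$ for the Sobolev spaces in all position variables. The \emph{vertical average} of two functions and the associated norms are
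\[
\la F,\tilde F\ra_Y(x)=\int_Y\overline{F}\tilde F\dd\nu,\qquad |F|_Y=\la F,F\ra_Y^{1/2},\qquad \|F\|_\infty=\operatorname*{ess\,sup}_{x\in X}|F|_Y .
\]
We set $\Dd F=(F,\nabla F)$, with the gradient in all position variables, and $P=\sum_j\partial_{x_j}$. The operator $P$ preserves $\hil$ and commutes with every $w_{ij}$. Differentiating along $P$ to avoid the singularity of $w$ is a device from \cite{FHHS02}, used for the inverse problem in \cite{LLO26a,LLO26b}.

\begin{lemma}
\label{lem:averages}
Let $F,\tilde F\in H^1$.
\begin{enumerate}[label=\roman*)]
\item $\la F,\tilde F\ra_Y'=\la F',\tilde F\ra_Y+\la F,\tilde F'\ra_Y=\la PF,\tilde F\ra_Y+\la F,P\tilde F\ra_Y$.
\item $\|F\|_\infty^2\le\|F\|^2+2\|F\|\min\{\|F'\|,\|PF\|\}$, and $\|\la F,\tilde F\ra_Y\|_{H^1(X)}\lesssim\|F\|_{H^1}\|\tilde F\|_{H^1}$.
\item $|w_{ij}F|_Y\le C_w|\Dd F|_Y$ almost everywhere on $X$.
\item If $F,\tilde F\in\hil$, then $\la F,f^\oplus\tilde F\ra=N\int_Xf\la F,\tilde F\ra_Y\dd x$.
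\end{enumerate}
\end{lemma}
\begin{proof}
For $j\ge2$ the operator $\partial_{x_j}$ is skew-symmetric on $L^2(Y,\nu)$, which gives i). The first bound in ii) follows by integrating the derivative of $|F|_Y^2$, and the second follows from the first and i). For iii), apply \eqref{eq:W} in the variable $r_j$, which is vertical because $j>i$. Finally, iv) is exchange symmetry.
\end{proof}

By mollification, the first bound in ii) holds as soon as $F,PF\in L^2$. By iii), $H_0$ is self-adjoint on $H^2\cap\hil$, and we can fix $\lambda=\lambda(N,C_w)$ such that $A=H_0+\lambda$ satisfies $\frac14\|F\|_{H^1}^2\le\la F,AF\ra\lesssim\|F\|_{H^1}^2$. For $F,\tilde F\in H^2\cap\hil$ and smooth real $f$, integration by parts and symmetry give
\begin{equation}
\label{eq:Af}
\la AF,f^\oplus\tilde F\ra=\frac N2\int_Xf'\la F',\tilde F\ra_Y\dd x+N\int_Xf\,\mathfrak a(F,\tilde F)\dd x,
\end{equation}
where $\mathfrak a(F,\tilde F)=\frac12\la\nabla F,\nabla\tilde F\ra_Y+\la F,(W+\lambda)\tilde F\ra_Y$. Note that $\mathfrak a(F,F)$ is real and that $|\mathfrak a(F,\tilde F)|\lesssim|\Dd F|_Y|\Dd\tilde F|_Y$.

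A \emph{weak solution} of \eqref{eq:PDE1} consists of a real $V\in L^\infty_\loc(I;H^{-1}(X))$ and of $\Psi\in L^\infty_\loc(I;H^1)\cap C(I;\hil)$ such that $\Psi(0)=\Psi^0$ and, for all $\Xi\in H^1\cap\hil$,
\begin{equation}
\label{eq:weak}
i\ddt\la\Xi,\Psi\ra=\tfrac12\la\nabla\Xi,\nabla\Psi\ra+\la W\Xi,\Psi\ra+N\int_XV\la\Xi,\Psi\ra_Y\dd x .
\end{equation}
The last integral is the pairing of $H^{-1}(X)$ with $H^1(X)$. A weak solution is \emph{strong} if $V\in L^\infty_\loc(I;L^2)$ and $\Psi\in L^\infty_\loc(I;H^2)$; then $\partial_t\Psi\in L^\infty_\loc(I;L^2)$. It is \emph{smooth} if $w$ is smooth, $V\in C(I;C^\infty)$ and $\Psi\in C^1(I;C^\infty)$.

Our class of regular states is
\[
\dom=\{\Psi\in\hil\ :\ P^k\Psi\in H^2\text{ for all }k\ge0\}.
\]
It contains the smooth states. It also contains every eigenfunction of $H_0+v^\oplus$ with $v\in C^\infty(X)$, as one sees by iterating $\Psi=A^{-1}(E+\lambda-v^\oplus)\Psi$, where $E$ is the eigenvalue.

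\begin{lemma}
\label{lem:linear}
For given $V$ and $\Psi^0$, equation \eqref{eq:PDE1} has at most one weak solution. If $V\in L^\infty_\loc(I;H^k(X))$ for all $k$ and $\Psi^0\in\dom$, then there is a solution in $C(I;\dom)$. If moreover $w$ and $\Psi^0$ are smooth, it lies in $C(I;H^k)$ for all $k$, with bounds that depend on $V$ only through these norms.
\end{lemma}
\begin{proof}
The difference of two weak solutions is locally bounded in $H^1\cap\hil$, and its time derivative is locally bounded in the dual space. We may therefore test with it, and its $L^2$ norm is constant. For existence, $e^{-itH_0}$ is a strongly continuous group on $\{F\in\hil:P^lF\in H^2,\ l\le k\}$, and $V^\oplus$ is a bounded operator on this space, so Duhamel's formula applies. For smooth $w$ argue in the same way on $H^k$.
\end{proof}

To a state $\Psi$ we associate the vertical averages
\[
\rho=|\Psi|_Y^2,\qquad J=\Im\la\Psi,\Psi'\ra_Y,\qquad K=|\Psi'|_Y^2,\qquad G=2\sum_{j\ge2}\Re\la w_{1j}\Psi,\partial_{x_j}\Psi\ra_Y ,
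\]
and we write $\rho_\Psi$, $J_\Psi$, \dots\ when the state needs to be specified. For smooth $w$, integration by parts in $x_j$ shows that $G=\la\Psi,B'\Psi\ra_Y$. For $\Psi\in\dom$ put
\[
a_l=|\Dd P^l\Psi|_Y,\qquad E_k=\sum_{l=0}^k\la P^l\Psi,AP^l\Psi\ra,\qquad \bar k=\max\{k-1,1\}.
\]
Lemma \ref{lem:averages} gives $\|a_l\|_{L^2}^2\lesssim E_l$ and $\|a_l\|_{L^\infty}^2\lesssim E_{l+1}$. Hence, for $k\ge1$ and with constants depending on $k$,
\begin{equation}
\label{eq:product}
\|a_la_m\|_{L^2(X)}\lesssim(E_kE_{\bar k})^{1/2}\qquad\text{if }l+m\le k .
\end{equation}
Indeed, if one index equals $k$ we estimate $a_0$ in $L^\infty$, and otherwise we estimate either factor in $L^\infty$. Differentiating along $P$ and using Lemma \ref{lem:averages}~iii), we deduce
\begin{equation}
\label{eq:moments}
\|\rho\|_{H^{k+1}}+\|J\|_{H^k}+\|K\|_{H^k}+\|G\|_{H^k}\lesssim(E_kE_{\bar k})^{1/2}.
\end{equation}
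In particular these four quadratic maps are continuous from $\dom$ to $C^\infty(X)$.

\begin{lemma}[Balance laws]
\label{lem:balance}
Strong solutions of \eqref{eq:PDE1} satisfy, in the sense of distributions,
\begin{equation}
\label{eq:balance}
\partial_t\rho+J'=0,\qquad \partial_tJ+K'-\tfrac14\rho'''+G+\rho V'=0 .
\end{equation}
Smooth solutions also satisfy
\begin{equation}
\label{eq:balanceK}
\partial_tK+S'=-2V'J+2\Im\la\Psi',B'\Psi\ra_Y,\qquad S=\Im\la\Psi',\Psi''\ra_Y .
\end{equation}
\end{lemma}
\begin{proof}
For smooth solutions insert \eqref{eq:fibered}. The terms with $L(t)$ cancel, because $L(t)$ is symmetric and commutes with $\partial_x$. What remains is
\begin{gather*}
\partial_t\rho=-\Im\la\Psi,\Psi''\ra_Y,\qquad
\partial_tK=-\Im\la\Psi',\Psi'''\ra_Y+2\Im\la\Psi',(V'+B')\Psi\ra_Y,\\
\partial_tJ=\tfrac12\Re\big(\la\Psi,\Psi'''\ra_Y-\la\Psi'',\Psi'\ra_Y\big)-\la\Psi,(V'+B')\Psi\ra_Y,
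\end{gather*}
and these are the claimed identities. The computation for $\rho$ is also valid for strong solutions. For $J$, let $\varphi\in C^\infty(X)$ be real and $\Lambda=\varphi\partial_x+\frac12\varphi'$. Then $\int\varphi J\dd x=\la\Psi,-i\Lambda\Psi\ra$ is locally Lipschitz in time, with derivative
\[
2\Re\la(H_0+V^\oplus)\Psi,\Lambda\Psi\ra=\int_X\big(\varphi'K-\tfrac14\varphi'''\rho-\varphi G+(\varphi\rho)'V\big)\dd x .
\]
This equality holds for smooth $(w,V,\Psi)$ by the above, and both sides are continuous on $L^2\times L^2\times H^2$.
\end{proof}

If $\rho=\mu$ is regular, eliminating $J$ from \eqref{eq:balance} gives the pressure equation, which goes back to \cite{vL99}:
\begin{equation}
\label{eq:pressure}
(\rho V')'=g,\qquad g:=\partial_t^2\mu+\tfrac14\mu''''-K''-G' .
\end{equation}

\section{Galerkin approximation}
\label{sec:galerkin}

In this section $w$ and $\Psi^0$ are smooth, $\mu$ is regular, and $T<T_0$ is fixed. Let $\pi_n$ be the orthogonal projection onto the space $\mathcal V_n$ of real trigonometric polynomials on $X$ with degree at most $n$ and mean zero. We couple \eqref{eq:PDE1} with
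\begin{equation}
\label{eq:galerkin}
V(t)\in\mathcal V_n,\qquad \pi_n(\rho V')'=\pi_ng .
\end{equation}
On the open set of states in $H^1\cap\hil$ with $\min\rho>0$, this defines $V$ as a function of $(t,\Psi)$. It is continuous in $t$, and Lipschitz in $\Psi$ on bounded sets on which $\rho$ is bounded below. By Duhamel's formula the coupled system has a local solution, which continues as long as $E_0$ and $1/\rho$ stay bounded. It is smooth by Lemma \ref{lem:linear}.

By \eqref{eq:balance}, the function $e=\pi_n(\rho-\mu)$ solves $\partial_t^2e=-\frac14e''''$. By \eqref{eq:compatible}, $e(0)=\partial_te(0)=0$. Hence $e=0$, and therefore
\begin{equation}
\label{eq:galerkin-constraint}
\pi_n(J'+\partial_t\mu)=0 .
\end{equation}
We regard smooth solutions of \eqref{eq:PDE1}--\eqref{eq:PDE2} as the case $n=\infty$.

\begin{lemma}
\label{lem:tame}
Let $n\le\infty$ and $k\ge1$. At all times $t\le T$ at which $\rho\ge c_0>0$,
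\begin{equation}
\label{eq:tame}
\|V\|_{H^k}\le\Theta_k(E_{\bar k})E_k^{1/2},\qquad \Big|\ddt E_k\Big|\le\Theta_k(E_{\bar k})E_k .
\end{equation}
Here $\Theta_k$ is an increasing function that depends only on $k$, $c_0$, $N$, $d$, $C_w$ and the norm of $\mu$ in $C^2([0,T];H^{k+2})$.
\end{lemma}
\begin{proof}
Since $E_0\ge\frac14$, estimate \eqref{eq:moments} gives $\|g\|_{H^{k-2}}\lesssim(E_kE_{\bar k})^{1/2}$. Testing \eqref{eq:galerkin} with $\partial_x^{2k-2}V$ yields
\[
c_0\|V\|_{H^k}\lesssim\|g\|_{H^{k-2}}+\|\rho\|_{W^{k-1,\infty}}\|V\|_{H^{k-1}},
\]
where the last term is absent for $k=1$. For $k\ge2$ we have $\|\rho\|_{W^{k-1,\infty}}\lesssim\|\rho\|_{H^k}\lesssim E_{k-1}$. The first claim follows by induction.

For the second claim it is enough to show
\begin{equation}
\label{eq:tame2}
\Big|\ddt E_k\Big|\lesssim\|V\|_{H^k}(E_kE_{\bar k})^{1/2}.
\end{equation}
Write $\Psi_m=P^m\Psi$. For $m\le k$,
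\[
\ddt\la\Psi_m,A\Psi_m\ra=2\sum_{l=0}^m\binom ml\Im\big\la A\Psi_m,(V^{(l)})^\oplus\Psi_{m-l}\big\ra .
\]
We expand each summand by \eqref{eq:Af}. The $\mathfrak a$-term with $l=0$ is real and drops out. Since $|\Psi_{l+1}|_Y\lesssim a_l$, all other terms but one are bounded by integrals
\[
\int_X|V^{(l)}|\,a_ma_{m-l}\dd x,\qquad 1\le l\le m .
\]
These obey the bound \eqref{eq:tame2}. For $l=m$ this follows from \eqref{eq:product}, and for $l<m$ from $\|V^{(l)}\|_{L^\infty}\lesssim\|V\|_{H^k}$.

The exception is $N\int V^{(m+1)}\Im\la\Psi_m',\Psi\ra_Y\dd x$, which carries one derivative too many. By Lemma \ref{lem:averages}~i),
\[
\Im\la\Psi,\Psi_m'\ra_Y=J^{(m)}-R_m,\qquad R_m=\sum_{l=1}^m\binom ml\Im\la\Psi_l,\Psi_{m-l}'\ra_Y,\qquad |R_m'|\lesssim\sum_{l=0}^ma_la_{m-l}.
\]
Integrating by parts and using \eqref{eq:galerkin-constraint}, we find
\[
\int_XV^{(m+1)}\Im\la\Psi_m',\Psi\ra_Y\dd x=-\int_XV^{(m)}\big(\partial_x^m\partial_t\mu+R_m'\big)\dd x .
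\]
Now \eqref{eq:product} completes the proof of \eqref{eq:tame2}.
\end{proof}

\begin{lemma}
\label{lem:local}
For every $R>0$ there is $\tau=\tau(R,\mu,T)>0$ with the following property. If $t_0<T$ and a smooth state with $E_2\le R$ is compatible with $\mu$ at time $t_0$, then \eqref{eq:PDE1}--\eqref{eq:PDE2} has a smooth solution on $[t_0,\min\{t_0+\tau,T\}]$ that starts from this state.
\end{lemma}
\begin{proof}
Let $(\Psi_n,V_n)$ be the Galerkin solutions started at $t_0$, and let $c_0=\frac12\min_{[0,T]\times X}\mu$. As long as $\rho\ge c_0$, estimate \eqref{eq:tame} with $k=1$ bounds $E_1$ for a time independent of $n$. For $k\ge2$ the estimate is linear in $E_k$, so by induction every $E_k$ is bounded on the same interval. The bound on $E_2$ depends on the initial state only through $R$. Since $\|\partial_t\rho\|_{L^\infty}\lesssim\|J\|_{H^2}\lesssim E_2$, the condition $\rho\ge c_0$ also persists for a uniform time $\tau$.

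On this interval $V_n$ is bounded in every $H^k$, and by Lemma \ref{lem:linear} so are $\Psi_n$ and $\partial_t\Psi_n$. Along a subsequence, $\Psi_n$ converges in every $H^k$ uniformly in time, and $V_n$ converges weakly*. The limit solves \eqref{eq:PDE1}, and it satisfies \eqref{eq:PDE2} because $\pi_n(\rho_{\Psi_n}-\mu)=0$. By \eqref{eq:pressure}, $V$ is continuous in time with values in $C^\infty(X)$.
\end{proof}

\section{Global a priori estimates}
\label{sec:global}

For $k=1$ the inequality \eqref{eq:tame} is superlinear and does not exclude blow-up. We now replace it by linear inequalities. Throughout this section $(\Psi,V)$ is a smooth solution of \eqref{eq:PDE1}--\eqref{eq:PDE2} on some interval $[0,t_1]\subset[0,T]$, and $\mu$ is regular. No constant depends on $t_1$.

\begin{lemma}[Energy and pressure]
\label{lem:energy}
Let $\ell=\log\mu$. Then $J=j+c(t)$, and
\[
\|\Psi\|_{H^1}+\|V-\tfrac14\ell''\|_{L^1(X)}+|c|+|\dot c|\le C,
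\]
where $C$ depends only on $T$, $[\mu]_T$ and $\|\Psi^0\|_{H^1}$.
\end{lemma}
\begin{proof}
The continuity equation gives $J=j+c(t)$, with $|c|=|\int J\dd x|\lesssim E_0^{1/2}$. Divide the second equation of \eqref{eq:balance} by $\mu$ and use $\mu'''/\mu=\ell'''+3\ell'\ell''+\ell'^3$. This gives
\begin{equation}
\label{eq:Vformula}
\Big(V-\tfrac14\ell''-\tfrac38\ell'^2+\frac K\mu\Big)'=\tfrac14\ell'^3-\frac{K\ell'+G+\partial_tj+\dot c}{\mu}.
\end{equation}
We have $\|K\|_{L^1}+\|G\|_{L^1}\lesssim E_0$. The right-hand side of \eqref{eq:Vformula} has mean zero, so $|\dot c|\lesssim E_0$. Its $L^1$ norm is then $O(E_0)$, and since $V$ has mean zero,
\[
\|V-\tfrac14\ell''\|_{L^1}\lesssim E_0 .
\]
By \eqref{eq:Af}, $\dot E_0=-N\int V'J\dd x=-N\int V\partial_t\mu\dd x$. The Fisher information $\mathcal F=\frac18\int\mu\ell'^2\dd x$ is bounded in terms of $[\mu]_T$, and $\dot{\mathcal F}=-\int(\frac14\ell''+\frac18\ell'^2)\partial_t\mu\dd x$. Therefore
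\[
\ddt(E_0-N\mathcal F)=-N\int_X\big(V-\tfrac14\ell''-\tfrac18\ell'^2\big)\partial_t\mu\dd x\lesssim E_0 ,
\]
and Gronwall's lemma bounds $E_0$.
\end{proof}

The next lemma provides a substitute for the $H^2$ norm on which the interaction has only a lower-order effect. For $d=1$ its constants involve no derivative of $w$. For $d\ge2$, here and in the rest of the section, constants may depend on $\|w\|_{H^2}$. We abbreviate $Z=\|\Psi\|_{H^2}^2\ge1$ and $a=|\Dd\Psi|_Y$.

\begin{lemma}
\label{lem:Q}
There are a symmetric differential operator $Q$, independent of time, and constants $c_1,C>0$ such that
\begin{gather}
\label{eq:Qcoercive}
c_1Z-C(E_0Z)^{1/2}\le\la\Psi,Q\Psi\ra\le CZ,\\
\label{eq:Qdot}
\ddt\la\Psi,Q\Psi\ra=2N\int_XV'(J''-2S)\dd x+O\Big(Z+\int_X|V'|a^2\dd x\Big).
\end{gather}
\end{lemma}
\begin{proof}
Let $k_j=-i\partial_{x_j}$ and $Q_0=\sum_jk_j^4$. For any time-independent $Q$, the left-hand side of \eqref{eq:Qdot} equals $\la\Psi,i[H_0+V^\oplus,Q]\Psi\ra$. By symmetry and $\Im\la\Psi,\Psi''\ra_Y=J'$,
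\begin{equation}
\label{eq:VQ0}
\la\Psi,i[V^\oplus,Q_0]\Psi\ra=2N\Im\la\Psi'',V''\Psi+2V'\Psi'\ra=2N\int_XV'(J''-2S)\dd x .
\end{equation}

\emph{The case $d\ge2$.} Take $Q=Q_0+\sum_j\Delta_{z_j}^2$. This operator is elliptic, which gives \eqref{eq:Qcoercive}. It commutes with $\Delta$, and $Q-Q_0$ commutes with $V^\oplus$. If $M$ is one of the operators $k_j^2$ or $\Delta_{z_j}$, then
\[
\la\Psi,i[W,M^2]\Psi\ra=2\Im\la M\Psi,[M,W]\Psi\ra .
\]
The embeddings $H^2(\T^d)\subset L^\infty$ and $H^1(\T^d)\subset L^4$, applied in the variable $r_j$, give $\|[M,W]\Psi\|\lesssim\|w\|_{H^2}\|\Psi\|_{H^2}$. This proves \eqref{eq:Qdot}.

\emph{The case $d=1$.} For a pair $i<j$ put $h=k_i^2+k_j^2$ and $p=k_i+k_j$. Then
\[
k_i^4+k_j^4=\tfrac12h^2+p^2h-\tfrac12p^4 .
\]
Replacing $h$ by $h+2w_{ij}$ on the right produces the operator $k_i^4+k_j^4+C_{ij}$, where
\[
C_{ij}=hw_{ij}+w_{ij}h+2w_{ij}^2+2p^2w_{ij}.
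\]
Since $p$ commutes with $h+2w_{ij}$, so does this operator. In other words,
\begin{equation}
\label{eq:twobody}
[w_{ij},k_i^4+k_j^4]+[\tfrac12h+w_{ij},C_{ij}]=0 .
\end{equation}
Take $Q=Q_0+\sum_{i<j}C_{ij}$. From $\|w_{ij}\Psi\|\lesssim E_0^{1/2}$ we get $|\la\Psi,C_{ij}\Psi\ra|\lesssim(E_0Z)^{1/2}$, hence \eqref{eq:Qcoercive}. The terms of $H_0+V^\oplus$ that involve neither particle $i$ nor particle $j$ commute with $C_{ij}$. So \eqref{eq:twobody} gives
\[
[H_0+V^\oplus,Q]=[V^\oplus,Q_0]+\sum_{i<j}[f_{ij},C_{ij}],\qquad f_{ij}=V(x_i)+V(x_j)+\sum_{l\ne i,j}(w_{il}+w_{jl}).
\]

It remains to estimate the last commutators, and by symmetry we take $(i,j)=(1,2)$. Up to a multiplication operator, $C_{12}$ equals $2(k_1w_{12}k_1+k_2w_{12}k_2+pw_{12}p)$. For $k=-i\partial$ with $\partial\in\{\partial_{x_1},\partial_{x_2},\partial_{x_1}+\partial_{x_2}\}$ and for real $f$, one has
\[
\la\Psi,i[f,kw_{12}k]\Psi\ra=-2\int_{X\times Y}w_{12}\,\partial f\,\Im(\overline\Psi\partial\Psi).
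\]
Thus $\la\Psi,i[f_{12},C_{12}]\Psi\ra$ is a fixed linear combination of the integrals
\[
\int_{X\times Y}w_{12}\,\partial_{x_\alpha}f_{12}\,\Im(\overline\Psi\partial_{x_\beta}\Psi),\qquad\alpha,\beta\in\{1,2\},
\]
and by symmetry we may assume $\alpha=1$. Now $\partial_{x_1}f_{12}=V'(x_1)-\sum_{l\ge3}\partial_{x_l}w_{1l}$. By Lemma \ref{lem:averages}~iii), the term $V'$ contributes $O(\int|V'|a^2\dd x)$. In the other terms we integrate by parts in $x_l$, on which $w_{12}$ does not depend. They are then bounded by
\[
\|w_{12}\partial_{x_l}\Psi\|\,\|w_{1l}\partial_{x_\beta}\Psi\|+\|w_{1l}w_{12}\Psi\|\,\|\partial_{x_l}\partial_{x_\beta}\Psi\|\lesssim Z .
\]
Here we used $\|w_{1l}w_{12}\Psi\|\lesssim\|w_{12}\Psi\|+\|w_{12}\partial_{x_l}\Psi\|\lesssim Z^{1/2}$, which follows by applying \eqref{eq:W} first in $x_l$ and then in $x_2$.
\end{proof}

Interpolation bounds the term $\int V'S\dd x$ in \eqref{eq:Qdot} only by $Z^{3/2}$. We cancel its leading part exactly.

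\begin{lemma}[$H^2$ bound]
\label{lem:H2}
We have $\|\Psi\|_{H^2}\le C$, where $C$ depends only on $T$, $\|\Psi^0\|_{H^2}$, the minimum of $\mu$ on $[0,T]\times X$, the norm of $\mu$ in $C^2([0,T];C^3(X))$ and, if $d\ge2$, on $\|w\|_{H^2}$.
\end{lemma}
\begin{proof}
Let $b=|\Dd\Psi'|_Y$. By Lemma \ref{lem:energy} and Lemma \ref{lem:averages}~ii),
\[
\|a\|_{L^2}\lesssim1,\qquad\|b\|_{L^2}\lesssim Z^{1/2},\qquad\|a\|_{L^\infty}^2\lesssim Z^{1/2}.
\]
Consequently
\begin{equation}
\label{eq:harmless}
\int_Xa^3b\dd x\le\|a\|_{L^\infty}^2\|a\|_{L^2}\|b\|_{L^2}\lesssim Z,\qquad\int_Xa^4\dd x\lesssim Z^{1/2}.
\end{equation}
Since $a^2\ge\mu\gtrsim1$, the same bounds hold with lower powers of $a$. Pointwise on $X$,
\[
K+|G|\lesssim a^2,\qquad|K'|+|S|\lesssim ab .
\]
By Lemma \ref{lem:energy}, the functions $J$, $J''$ and $\partial_tJ$ are bounded. Hence \eqref{eq:balance} gives
\begin{equation}
\label{eq:Vleading}
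V'=-\frac{K'}\mu+O(a^2),\qquad\text{and in particular}\qquad|V'|\lesssim ab+a^2 .
\end{equation}
Inserting this in \eqref{eq:Qdot} and using \eqref{eq:harmless}, we obtain
\begin{equation}
\label{eq:first}
\ddt\la\Psi,Q\Psi\ra=4N\int_X\frac{K'S}\mu\dd x+O(Z).
\end{equation}

Next we use \eqref{eq:balanceK}. Integration by parts in the vertical variables shows that
\[
\la\Psi',B'\Psi\ra_Y=\sum_{j\ge2}\big(\la\partial_{x_j}\Psi',w_{1j}\Psi\ra_Y+\la w_{1j}\Psi',\partial_{x_j}\Psi\ra_Y\big)=O(ab).
\]
Together with \eqref{eq:Vleading} this gives $\partial_tK=-S'+O(ab+a^2)$. Therefore
\begin{equation}
\label{eq:second}
\ddt\int_X\frac{K^2}\mu\dd x=2\int_X\Big(\frac K\mu\Big)'S\dd x+O\Big(\int_X(a^3b+a^4)\dd x\Big)=2\int_X\frac{K'S}\mu\dd x+O(Z).
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, the modified energy
\[
\mathcal M=\la\Psi,Q\Psi\ra-2N\int_X\frac{K^2}\mu\dd x
\]
satisfies $|\dot{\mathcal M}|\lesssim Z$. By \eqref{eq:Qcoercive} and \eqref{eq:harmless}, we have $\frac12c_1Z-C\le\mathcal M\le CZ$. Gronwall's lemma concludes the proof.
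\end{proof}

\begin{lemma}
\label{lem:smooth-global}
If $w$ and $\Psi^0$ are smooth and $\mu$ is regular, then \eqref{eq:PDE1}--\eqref{eq:PDE2} has a smooth solution on $I$.
\end{lemma}
\begin{proof}
Fix $T<T_0$. For any smooth solution on $[0,t_1]\subset[0,T]$, Lemma \ref{lem:H2} bounds $E_1\lesssim Z$. Lemma \ref{lem:tame} with $n=\infty$ and $k=2$ then gives $E_2\le R$, with $R$ independent of $t_1$. The state $\Psi(t_1)$ is compatible with $\mu$ at time $t_1$, so Lemma \ref{lem:local} extends the solution by a fixed step $\tau$. The potential is continuous at the junction by \eqref{eq:pressure}. After finitely many steps we reach $T$, and we repeat the argument along a sequence $T\uparrow T_0$.
\end{proof}

\section{Existence of weak solutions}
\label{sec:weak}

For rough data only Lemma \ref{lem:energy} survives, and the potentials converge only weakly. As in \cite{CMMS24}, we pass to the limit in the pressure term by pairing it with vertical averages, which converge strongly.

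\begin{lemma}[Stability]
\label{lem:stability}
Let $(\Psi_n,V_n)$ be smooth solutions of \eqref{eq:PDE1}--\eqref{eq:PDE2} on $[0,T]$ with data $(w_n,\mu_n,\Psi_n^0)$, where $\mu_n$ is regular. Suppose that $C_{w_n}$, $[\mu_n]_T$ and $\|\Psi_n^0\|_{H^1}$ are bounded. Suppose also that $w_n\to w$ and $\Psi^0_n\to\Psi^0$ in $L^2$, that $\mu_n\to\mu$ uniformly, and that $\mu_n'\to\mu'$ in $L^2([0,T]\times X)$. Then, along a subsequence,
\[
\Psi_n\to\Psi\quad\text{in }C([0,T];\hil),\qquad V_n\rightharpoonup V\quad\text{weakly* in }L^\infty(0,T;H^{-1}(X)),
\]
and $(\Psi,V)$ is a weak solution of \eqref{eq:PDE1}--\eqref{eq:PDE2} with data $(w,\mu,\Psi^0)$.
\end{lemma}
\begin{proof}
Let $\ell_n=\log\mu_n$ and $U_n=V_n-\frac14\ell_n''$. By Lemma \ref{lem:energy}, $\Psi_n$ is bounded in $H^1$ and $U_n$ is bounded in $L^1(X)\subset H^{-3/4}(X)$, uniformly in time. So $V_n$ is bounded in $L^\infty(0,T;H^{-1})$. By \eqref{eq:weak} and Lemma \ref{lem:averages}~ii), $\partial_t\Psi_n$ is bounded in the dual of $H^1\cap\hil$. The Arzel\`a--Ascoli theorem gives a subsequence with $\Psi_n\to\Psi$ in $C([0,T];\hil)$. The limit is bounded in $H^1$ and satisfies the initial condition and \eqref{eq:PDE2}. We may also assume that $U_n\rightharpoonup U$ weakly* in $L^\infty(0,T;H^{-3/4})$, and we set $V=U+\frac14\ell''$.

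For smooth $\Xi\in\hil$ consider the vertical averages $\omega_n=\la\Xi,\Psi_n\ra_Y$ and $\omega=\la\Xi,\Psi\ra_Y$. The sequence $\omega_n$ is bounded in $L^\infty(0,T;H^1(X))$, and $|\omega_n-\omega|\le\|\Xi\|_\infty|\Psi_n-\Psi|_Y$. By interpolation $\omega_n\to\omega$ in $C([0,T];H^{3/4}(X))$. Moreover $\omega_n'\rightharpoonup\omega'$ weakly and $\ell_n'\to\ell'$ strongly in $L^2([0,T]\times X)$. Hence
\[
\int_XV_n\omega_n\dd x=\int_XU_n\omega_n\dd x-\frac14\int_X\ell_n'\omega_n'\dd x\longrightarrow\int_XV\omega\dd x
\]
as distributions in time. The other terms of \eqref{eq:weak} converge because $W_n\Xi\to W\Xi$ in $L^2$. By density, \eqref{eq:weak} holds for all $\Xi\in H^1\cap\hil$.
\end{proof}

\begin{theorem}[Global $v$-representability]
\label{thm:weak}
Under the hypotheses of Section \ref{sec:hyp}, problem \eqref{eq:PDE1}--\eqref{eq:PDE2} has a weak solution $(\Psi,V)$ on the whole interval $I$. For almost every $t$, the distribution $V-\frac14(\log\mu)''$ is a measure on $X$, and its total variation is locally bounded in time. The function $\Psi$ is the only weak solution of \eqref{eq:PDE1} with this potential.
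\end{theorem}
\begin{proof}
Let $w_n$ be even mollifications of $w$. Let $\mu_n$ be the average of $\mu(t+s,x+\xi)$ against a smooth probability density supported in $0<s,\xi<1/n$. Then $\mu_n$ is regular on $[0,T_0-1/n)$. For each $T<T_0$ it satisfies the assumptions of Lemma \ref{lem:stability} for large $n$, and the associated currents satisfy $j_n(0)\to j(0)$ in $L^2(X)$. Lemma \ref{lem:data} in the Appendix provides smooth compatible states $\Psi_n^0$ that are bounded in $H^1$ and converge to $\Psi^0$ in $L^2$. Lemma \ref{lem:smooth-global} gives smooth solutions on $[0,T_0-1/n)$, and Lemma \ref{lem:stability} with a diagonal argument gives a weak solution on $I$. The bound on the total variation is inherited from Lemma \ref{lem:energy}, and the last assertion is Lemma \ref{lem:linear}.
\end{proof}

\section{Regularity and uniqueness}
\label{sec:regularity}

\begin{theorem}
\label{thm:regular}
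In addition to the hypotheses of Section \ref{sec:hyp}, let $\mu$ be regular and $\Psi^0\in\dom$, and assume that $d=1$ or $w\in H^2(\T^d)$. Then \eqref{eq:PDE1}--\eqref{eq:PDE2} has a solution
\[
V\in C(I;C^\infty(X)),\qquad\Psi\in C(I;\dom),
\]
and it is the only strong solution.
\end{theorem}
\begin{proof}
It suffices to prove both claims on $[0,T]$ for each $T<T_0$.

\emph{Existence.} Let $w_n$ be even mollifications of $w$, and let $\Psi_n^0=e^{\Delta/n}\Psi^0/\|e^{\Delta/n}\Psi^0\|$. Then $\Psi_n^0\to\Psi^0$ in $\dom$. Set
\[
\mu_n=\mu+\rho_{\Psi_n^0}-\rho_{\Psi^0}-t\,(J_{\Psi_n^0}-J_{\Psi^0})' .
\]
By \eqref{eq:moments}, $\mu_n\to\mu$ in $C^2(I;C^\infty)$. So for large $n$ the density $\mu_n$ is positive on a neighborhood of $[0,T]$, and $\Psi_n^0$ is compatible with it by construction. Let $(\Psi_n,V_n)$ be the solutions from Lemma \ref{lem:smooth-global}. Lemma \ref{lem:H2} bounds their energy $E_1$ uniformly in $n$. By Lemma \ref{lem:tame} and induction on $k$, all $E_k$ and all norms $\|V_n\|_{H^k}$ are bounded on $[0,T]$, uniformly in $n$.

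Lemma \ref{lem:stability} thus yields a weak solution with $V\in L^\infty(0,T;H^k)$ for all $k$. By Lemma \ref{lem:linear}, $\Psi\in C([0,T];\dom)$. Finally, \eqref{eq:pressure} and \eqref{eq:moments} show that $V\in C([0,T];C^\infty)$.

\emph{Uniqueness.} Let $(\Phi,V+U)$ be another strong solution, and put $\delta=\Phi-\Psi$. The differences $\hat K=K_\Phi-K_\Psi$ and $\hat G=G_\Phi-G_\Psi$ have $L^1$ norm $O(\|\delta\|_{H^1})$. The difference $\gamma=J_\Phi-J_\Psi$ depends only on $t$, and it is Lipschitz by the proof of Lemma \ref{lem:balance}. Subtracting the two momentum balances gives
\[
\Big(U+\frac{\hat K}\mu\Big)'=-\frac{\hat K\ell'+\hat G+\dot\gamma}\mu .
\]
As in Lemma \ref{lem:energy}, it follows that $|\dot\gamma|+\|U\|_{L^1}\lesssim\|\delta\|_{H^1}$.

Since $i\partial_t\delta=(H_0+V^\oplus)\delta+U^\oplus\Phi$, identity \eqref{eq:Af} gives
\[
\ddt\la\delta,A\delta\ra=N\int_XV'\Im\la\delta',\delta\ra_Y\dd x+2N\int_XU\Im\la A\delta,\Phi\ra_Y\dd x .
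\]
The first term is $O(\|\delta\|_{H^1}^2)$. Both states have density $\mu$, so $\Im\la A\Phi,\Phi\ra_Y=-\frac12\partial_t\mu=\Im\la A\Psi,\Psi\ra_Y$. Therefore
\[
\Im\la A\delta,\Phi\ra_Y=-\Im\la A\Psi,\delta\ra_Y .
\]
The second term is thus at most $2N\|U\|_{L^1}\|A\Psi\|_\infty\|\delta\|_\infty\lesssim\|\delta\|_{H^1}^2$, because $A\Psi$ and $PA\Psi$ are bounded in $L^2$. Gronwall's lemma gives $\delta=0$, and then $U=0$.
\end{proof}

\begin{remark}
In the setting of Theorem \ref{thm:regular}, the conditions \eqref{eq:compatible} are necessary and sufficient for a positive regular density to be $v$-representable. Positivity cannot be dropped. Since $J^2\le\rho K$, the current vanishes wherever the density does. If $\mu(t_0,\cdot)$ has two zeros, the mass between them must therefore be stationary at $t_0$, and not every smooth non-negative density has this property.
\end{remark}

\section{The Kohn--Sham potential}
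\label{sec:KS}

The Kohn--Sham system has no interaction. So Theorem \ref{thm:regular} applies to it in every dimension, even when the density comes from a Coulomb system.

\begin{corollary}
\label{cor:KS}
Let $w$ satisfy \eqref{eq:W}, let $v\in C(I;C^\infty(X))$, and let $\Psi^0\in\dom$ be normalized. Let $\Psi$ solve \eqref{eq:PDE1} with $V=v$, and suppose that $\mu=\rho_\Psi$ is positive on $I\times X$. Then there are smooth orthonormal spin-orbitals $\phi_1^0,\dots,\phi_N^0$ whose Slater determinant is compatible with $\mu$. For every such choice there is a potential $V_{\mathrm{KS}}\in C(I;C^\infty(X))$, unique in this class up to a function of time, such that the solutions of
\[
i\partial_t\phi_k=-\tfrac12\Delta\phi_k+V_{\mathrm{KS}}\phi_k,\qquad\phi_k(0)=\phi_k^0,
\]
satisfy $\sum_k\int_{\T^{d-1}}|\phi_k(t,x,z)|^2\dd z=N\mu(t,x)$ on all of $I\times X$.
\end{corollary}
\begin{proof}
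By Lemma \ref{lem:linear}, $\Psi\in C(I;\dom)$. By \eqref{eq:moments} and \eqref{eq:balance}, $\mu$ is regular. For the orbitals we use Harriman's construction \cite{Har81}: multiply a fixed unit spinor by
\[
\sqrt{\mu(0,x)}\,\exp\Big(i\theta(x)+2\pi ik\int_0^x\mu(0,\xi)\dd\xi\Big),\qquad k=1,\dots,N .
\]
These functions are smooth and orthonormal, and their determinant has $J=\mu(0)\theta'+\pi(N+1)\mu(0)^2$. It is compatible with $\mu$ if $\theta'=(j(0)+c)/\mu(0)-\pi(N+1)\mu(0)$, and we choose $c$ so that $\theta$ is periodic. Now apply Theorem \ref{thm:regular} with $w=0$. Without interaction, the evolution of a Slater determinant is the determinant of the evolved orbitals.
\end{proof}

The orbitals constructed in the proof remain independent of $z$. For planar $\Psi^0$ they therefore reproduce the full density on $\T^d$.

\begin{remark}
Let $d=1$ or $w\in H^2$, and fix an interacting and a non-interacting initial state in $\dom$. Denote by $V_w[\mu]$ and $V_0[\mu]$ the corresponding potentials from Theorem \ref{thm:regular}. The exact Hartree-exchange-correlation potential $V_0[\mu]-V_w[\mu]$ is then defined on any prescribed time interval, on the entire convex set of positive regular densities that are compatible with both states.
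\end{remark}

\begin{remark}
Three questions are not settled here. We do not prove that the potential in Theorem \ref{thm:weak} is unique. For the interacting inverse problem with Coulomb $w$ in $d=3$ we obtain global existence, but not global smoothness. Finally, we use in an essential way that $X$ is one-dimensional. If the density is prescribed in several coordinates, the leading term in \eqref{eq:Vleading} becomes nonlocal and the interpolation \eqref{eq:harmless} fails.
\end{remark}

\appendix

\section{Approximation of the initial state}

\begin{lemma}
\label{lem:data}
Let $\Psi^0\in H^1\cap\hil$ satisfy \eqref{eq:compatible}. Let $m_n$ be smooth probability densities on $X$, bounded in $H^1(X)$ and converging uniformly to $\mu(0)$. Let $\iota_n$ be smooth real functions converging to $j(0)$ in $L^2(X)$. Then for large $n$ there are smooth states $\Psi_n^0\in\hil$, bounded in $H^1$ and converging to $\Psi^0$ in $L^2$, such that $\rho_{\Psi_n^0}=m_n$ and $J_{\Psi_n^0}-\iota_n$ is constant.
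\end{lemma}
\begin{proof}
The smooth states $\Phi_n=e^{\Delta/n}\Psi^0/\|e^{\Delta/n}\Psi^0\|$ converge to $\Psi^0$ in $H^1$. By Lemma \ref{lem:averages}~ii), their densities $\rho_n$ converge to $\mu(0)$ in $H^1(X)$, so they are bounded away from zero for large $n$.

We first correct the density. Define smooth diffeomorphisms $\chi_n$ of $X$ by $\int_0^{\chi_n(x)}\rho_n=\int_0^xm_n$. Then $\chi_n\to\mathrm{id}$ and $\chi_n'=m_n/(\rho_n\circ\chi_n)\to1$ uniformly, and $\chi_n''$ is bounded in $L^2$. Let $\tilde\Phi_n$ be obtained from $\Phi_n$ by substituting $\chi_n(x_j)$ for each $x_j$ and multiplying by $\prod_j\chi_n'(x_j)^{1/2}$. This operation is unitary on $\hil$ and tends strongly to the identity, so $\tilde\Phi_n\to\Psi^0$ in $L^2$. The density of $\tilde\Phi_n$ is $\chi_n'\,\rho_n\circ\chi_n=m_n$, and
\[
\|\tilde\Phi_n\|_{H^1}\lesssim\|\Phi_n\|_{H^1}+\|\chi_n''\|_{L^2}\|\Phi_n\|_\infty\lesssim1 .
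\]

Next we correct the current. The current $J_n$ of $\tilde\Phi_n$ is bounded in $L^2(X)$, because $|J_n|\le m_n^{1/2}|\tilde\Phi_n'|_Y$. Since $\tilde\Phi_n$ converges strongly and $\tilde\Phi_n'$ weakly in $L^2$, it converges weakly to $J_{\Psi^0}=j(0)+c$. Define $\theta_n$ by
\[
\theta_n'=\frac{\iota_n+c_n-J_n}{m_n},\qquad\theta_n(0)=0,
\]
with the constant $c_n$ that makes $\theta_n$ periodic. Then $c_n\to c$ and $\theta_n'\rightharpoonup0$ in $L^2(X)$, so $\theta_n\to0$ uniformly. The states $\Psi_n^0=e^{i\theta_n^\oplus}\tilde\Phi_n$ have density $m_n$ and current $J_n+m_n\theta_n'=\iota_n+c_n$. They converge to $\Psi^0$ in $L^2$, and they are bounded in $H^1$ because $\int m_n\theta_n'^2\dd x$ is bounded.
\end{proof}

\end{document}
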